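# Asymptotically exact tunneling rates from generic regular islands of smooth quantum maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing predictions of regular-to-chaotic tunneling rates replace the regular island by an integrable system, with an uncontrolled error. We derive rates without this replacement for kicked maps whose harmonics decay like $e^{-\sigma|k|^\alpha}$. The island may be far from integrable and keeps all its resonance chains. For $\alpha<1/3$ we bound the rates by a stretched exponential whose constant is a Hausdorff content of the KAM circles. For $\alpha<1/6$, random harmonics, and an opening tangent to a KAM circle, we give a classical criterion under which the rate is obtained with its prefactor and with vanishing relative error. The results hold for most values of a classically invisible detuning. Analytic kicks are not treated sharply.

## I. Introduction

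A quantum particle can leave a region of phase space that confines the classical motion forever. If the confinement is due to invariant tori, one speaks of dynamical tunneling [1]. The basic example is a regular island surrounded by chaos. A state on its $m$th quantized torus decays like $e^{-\gamma_mt}$, and one would like to obtain $\gamma_m$ from the classical system.

Hanson, Ott, and Antonsen argued that $\gamma_m$ is exponentially small in $1/\hbar$ [2]. Quantitative predictions for islands of general shape came with the fictitious integrable system approach, reviewed by Bäcker, Ketzmerick, and Löck [3]. It gives

$$\gamma_m\approx\|P_{\rm ch}U\psi^m_{\rm reg}\|^2. \tag{1}$$

Here $U$ is the quantum map, while the state $\psi^m_{\rm reg}$ and the projector $P_{\rm ch}$ come from an integrable approximation of the island. Reference [3] leaves the error of Eq. (1) open and asks for a theory of generic islands in terms of classical quantities.

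Equation (1) has been combined with resonance-assisted tunneling [4,5], evaluated with complex paths [6], and extended to approximations containing one resonance chain [7,8]. Reference [9] is a recent review. For the standard map the reported deviations range from less than a factor of two [6] to two orders of magnitude [7]. None of these predictions has an error known to vanish as $\hbar\to0$.

On the rigorous side, Popov constructed quasimodes on KAM tori of Schrödinger operators with errors $\exp(-c\hbar^{-a})$ [10]. There the constant $c$ is not determined, and the power $a$ is degraded by small denominators.

In this paper we solve the problem for a class of infinitely differentiable, non-analytic kicks $V(q)=\sum_kv_ke^{ikq}$. Our main result is

$$\gamma_m\simeq\gamma_*:=\frac1{\hbar^2}\sum_{\hbar|k|>L}|v_k|^2, \tag{2}$$

where $L$ is the momentum transfer that carries the center of the island to its outer KAM circle. In this class we thereby prove that Eq. (1) is asymptotically exact, and we give a criterion under which resonance chains do not alter it.

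Non-analyticity is known to govern weak reflection above barriers [11] and diffraction in mixed maps [12]. Our derivation borrows three ideas: the single large jump of subexponential distributions [13], the iteration of resolvent inequalities in localization theory [14], and spectral averaging [15]. The new step is to use a number of KAM circles that grows as $\hbar\to0$, each as a barrier of only polynomial strength. This avoids any loss from small denominators.

The results are stated in Sec. II and derived in Sec. III. They are applied to perturbed standard maps in Sec. IV.

## II. Tunneling rates and KAM circles

### A. Open quantum map

We consider the classical and quantum maps

$$F(q,p)=(q+p,\;p-V'(q+p)),\qquad U=e^{-iV(\hat q)/\hbar}e^{-i\hat p^2/2\hbar} \tag{3}$$

on $\mathbb R^2$ and $L^2(\mathbb R)$. The kick is real, with

$$V(q)=\sum_kv_ke^{ikq},\qquad |v_k|\le Ce^{-\sigma|k|^\alpha}. \tag{4}$$

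The origin is an elliptic fixed point with irrational rotation number $\omega_0/2\pi$. Let $A(q,p)$ be the action of the linearized map. Its quantization has Hermite eigenstates, $\hat Ae_n=\hbar(n+\frac12)e_n$.

With coherent states $|x\rangle$, $x=(q,p)$, put

$$\chi_X=\int_X|x\rangle\langle x|\frac{dx}{2\pi\hbar},\qquad \|\psi\|_X^2=\langle\psi,\chi_X\psi\rangle .$$

We absorb outside a bounded set $\Omega$, whose complement we call the leak. The open map is

$$T=U_sP,\qquad U_s=Ue^{-is\hat A},\qquad P=\chi_\Omega,\qquad |s|\le1. \tag{5}$$

The detuning $s$ rotates phase space by the angle $s\hbar$, so it does not change the classical limit. It serves to avoid accidental degeneracies.

Fix $m$. Section III C shows that, for all $s$ outside a set of measure $O(\hbar)$, the map $T$ has an isolated eigenvalue $z$ with eigenstate $e_m+O(\sqrt\hbar)$. We call these values of $s$ *good* and set $\gamma_m=-2\ln|z|$.

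### B. Regular island

We assume that there are a bi-Lipschitz homeomorphism $\Phi$ of the plane with $\Phi(0)=0$, and a closed set $\mathcal K\subset[0,R]$ containing $0$ and $R$, with two properties.

**(K1)** For $0<r\in\mathcal K$ one has $F\Phi(re^{i\theta})=\Phi(re^{i(\theta+\omega_r)})$. Uniformly in $r$, the numbers $\omega_r/2\pi$ are Diophantine and the curves $\theta\mapsto r^{-1}\Phi(re^{i\theta})$ are bounded in $C^\infty$.

**(K2)** There is $c_2>0$ such that, for $0\le r\le r'\le R$,
$$|\mathcal K\setminus[r,r']|\ge c_2y,\qquad y:=r+R-r'.$$

This is the structure supplied by KAM theory when the fixed point and the outer circle have Diophantine frequencies and nonzero twist [16]. Nothing is assumed about the motion in the gaps of $\mathcal K$.

We write $\varrho=|\Phi^{-1}|$, denote the outer circle by $\Gamma=\{\varrho=R\}$, and require $\Omega\supset\{\varrho<R\}$.

The momentum transfer needed to pass from radius $r$ to radius $r'$ is

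$$d(r,r')=\min\{|p-p'|:\varrho(q,p)\le r,\ \varrho(q,p')\ge r'\},\qquad L=d(0,R). \tag{6}$$

The function $d$ is lower semicontinuous, and $d(r,r')\ge c_1(r'-r)$ for some $c_1>0$.

A *cover* is a countable family of intervals $[r_n,r_n']\subset[0,R]$ that contains $\mathcal K$ up to a null set. Intervals of length zero are ignored. Its *cost* is $\sum_nd(r_n,r_n')^\alpha$, and we define

$$D=\inf_{\rm covers}\sum_nd(r_n,r_n')^\alpha. \tag{7}$$

Then $(c_1|\mathcal K|)^\alpha\le D\le L^\alpha$. The cover by the single interval $[0,R]$ describes direct tunneling. Covers that skip gaps describe processes which cross resonance zones at no cost.

### C. Results

**Theorem 1.** *Let $0<\alpha<1/3$. Uniformly in good $s$,*

$$\limsup_{\hbar\to0}\hbar^\alpha\ln\gamma_m\le-2\sigma D. \tag{8}$$

*Conversely, suppose the forward orbit of $(0,p_0)$ enters the interior of the leak, and let $k$ be the integer nearest to $p_0/\hbar$. If $v_{\pm k}$ are multiplied by $e^{\pm i\vartheta}$, then*

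$$\gamma_m\ge c\hbar^2|v_k|^2 \tag{9}$$

*for all $\vartheta$ outside a set of measure $O(\hbar)$.*

Thus, wherever the leak lies in the chaotic sea, $\hbar^{-\alpha}$ is the true order of $|\ln\gamma_m|$ for typical kicks saturating Eq. (4).

For the prefactor we open the system tangentially to the regular region, as in Ref. [6], and assume:

- **(a)** The single interval $[0,R]$ is the only cover of cost at most $L^\alpha$.
- **(b)** The circle $\Gamma$ has nonzero twist and crosses $q=0$ transversally at $(0,\pm L)$. These two points lie on different orbits.
- **(c)** The leak contains a closed disk that touches $\Gamma$.

Time reversal makes the two crossings in (b) symmetric. A sufficient condition for (a) is given in Sec. IV.

**Theorem 2.** *Let $0<\alpha<1/6$ and $v_k=b\,\xi_ke^{-\sigma k^\alpha}$ for large $k$, with $b>0$. Let the $\xi_k$ be independent and uniform on the unit circle, or on $\{\pm1\}$. For almost every sequence $(\xi_k)$ the following holds. Whenever (K1), (K2), and (a)–(c) are satisfied, $\gamma_m/\gamma_*\to1$ in measure on $s\in[-1,1]$. Explicitly,*

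$$\gamma_m\simeq\frac{b^2}{\sigma\alpha\hbar^2}\Big(\frac L\hbar\Big)^{1-\alpha}\exp\Big[-2\sigma\Big(\frac L\hbar\Big)^\alpha\Big]. \tag{10}$$

## III. Derivation

Fix $\beta\in(\alpha,1/3)$ and put $w=\hbar^{1/3}$ and $\varrho_0=\hbar^\beta$. Then

$$\sqrt\hbar\ll w\ll\varrho_0\ll\hbar^\alpha .$$

Let $N$ be a sufficiently large fixed integer. Constants $c,C$ may change from line to line. Those appearing in powers of $\hbar$ do not depend on $N$.

Terms of size $O(e^{-cw^2/\hbar})$ are called *negligible*. They are much smaller than $e^{-C\hbar^{-\alpha}}$ and are omitted from formulas. A state *lives on* $X$ if its norm $\|\cdot\|_{X^c}$ is negligible.

### A. The kick as a sum of jumps

Split $V=V_<+V_>$ at $|k|=1/w$, and let $U_<$ be $U_s$ with $V$ replaced by $V_<$.

In the Gaussian integral $\langle x|e^{-iV_</\hbar}|x'\rangle$, shift $q\to q+iy$ with $|y|\le w$. There ${\rm Im}\,V_<=yV_<'+O(y^2)$ uniformly. We optimize over $y$ and compose with the Gaussian kernels of the two quadratic factors of $U_<$. For bounded $x'$ this gives

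$$|\langle x|U_<|x'\rangle|\le Ce^{-c\Delta\min(\Delta,w)/\hbar},\qquad\Delta=|x-F(x')|. \tag{11}$$

Hence, for $\sqrt\hbar\le\delta\le w$, the operator $U_<$ transports states along $F$ to within a distance $\delta$, with error $\hbar^{-C}e^{-c\delta^2/\hbar}$. With the same accuracy, $\chi_X$ leaves states in place and removes their part outside $X$.

The high harmonics contribute only at first order:

$$e^{-iV_>/\hbar}=1+W,\qquad W=-\frac i\hbar V_>+\sum_kO(\hbar^\infty)\,e^{-\sigma|k|^\alpha}e^{ikq}. \tag{12}$$

To see this, put $g_k=e^{-\sigma|k|^\alpha}$. The inequality $(x+y)^\alpha\le y^\alpha+\alpha x^\alpha$ for $0\le x\le y$ gives

$$g_lg_{k-l}\le g_k\exp[-\sigma(1-\alpha)\min(|l|,|k-l|)^\alpha].$$

Thus $g*g\le Cg$. In $V_>^2$ both indices exceed $1/w$ in modulus, so its coefficients are $O(\hbar^\infty)g_k$. Summing the exponential series proves Eq. (12).

Each term $e^{ikq}$ of $W$ shifts the momentum by exactly $\hbar k$.

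### B. A KAM circle as a barrier

For every $r\in\mathcal K$ with $r\ge\varrho_0$, Appendix A constructs an operator $\Theta$ with

$$\|[\Theta,U_s]\|\le\hbar^N,\qquad\|\Theta\|+\|\partial_s\Theta\|\le C. \tag{13}$$

The ranges of $\Theta$ and $\Theta^*$ live on $\{\varrho>r-3w\}$. Those of $1-\Theta$ and $1-\Theta^*$ live on $\{\varrho<r+3w\}$. All bounds are uniform in $r$.

### C. Regular states

We use the quantum Birkhoff normal form at a nonresonant elliptic fixed point [17], carried to a high finite order. The quantity $\tau=s\hbar$ is treated as a further expansion parameter.

The normal form provides a unitary $Y$, quantizing a symplectic map tangent to the identity, and a real polynomial

$$H(I,\hbar,\tau)=V(0)+(\omega_0+\tau)I+O(I^2+\hbar^2).$$

For $\hbar n\le\varrho_0^2$, the states $\psi_n=Ye_n$ satisfy

$$U_s\psi_n=e^{-i\varphi_n}\psi_n+O(\hbar^N),\qquad\varphi_n=H\big(\hbar(n+\tfrac12),\hbar,s\hbar\big)/\hbar. \tag{14}$$

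Up to $O(\hbar^N)$, the state $\psi_m=e_m+O(\sqrt\hbar)$ is a combination of finitely many $e_n$ with bounded coefficients polynomial in $s$. We put $z_0=e^{-i\varphi_m}$.

Since $\partial_s(\varphi_n-\varphi_m)=\hbar(n-m)(1+o(1))$, we have $|e^{-i\varphi_n}-z_0|\ge\hbar^3$ for all these $n\ne m$, outside a set of $s$ of measure $O(\hbar^2|\ln\hbar|)$.

Away from the center we use the auxiliary contraction

$$S=z_0^{-1}Ue^{-is\max(\hat A,A_0)}P. \tag{15}$$

It agrees with $T/z_0$ on states living on $|x|\ge C\sqrt{A_0}$. We need two choices, $A_0=c\varrho_0^2$ and $A_0=c$, with $c$ small. For both, Appendix B shows that

$$\|(1-S)^{-1}\|\le\hbar^{-7} \tag{16}$$

outside a set of $s$ of measure $O(\hbar)$. The values of $s$ not excluded so far are the good ones.

Put $Q=(1-P^2)^{1/2}$. For $A_0=c$ and any fixed state $g$, Appendix B also gives

$$\int_{-1}^1\|Q(1-S)^{-1}g\|^2\,ds\le C\|g\|^2. \tag{17}$$

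Let $\Pi$ project on the $\psi_n$ with $\hbar n\le\varrho_0^2$. It commutes with $T$ up to $O(\hbar^{N-1})$. On its range we use the separation of the $\varphi_n$. On the complement we use Eq. (16) with $A_0=c\varrho_0^2$. Together they give

$$\|(z_0-T)g\|\ge c\hbar^7\|g\|\qquad\text{for }g\perp\psi_m.$$

The blocks of the compact operator $T$ that couple $\psi_m$ to its complement are $O(\hbar^N)$. Rouché's theorem, applied to the Schur complement, therefore gives exactly one eigenvalue $z$ within $c\hbar^7$ of $z_0$. With its normalized eigenstate $\psi$, it obeys

$$z=z_0+O(\hbar^{N-C}),\qquad\psi=\psi_m+O(\hbar^{N-C}),\qquad1-|z|^2=\|Q\psi\|^2. \tag{18}$$

### D. Chains of jumps

Take a large constant $\lambda$. Starting from $R$, repeatedly select the largest point of $\mathcal K$ at least $4\lambda w$ below the previous one, and stop before passing $\varrho_0$. This gives radii $r_0<\dots<r_J$.

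By (K2), $r_0\le C\varrho_0$ and $R-r_J\le Cw$. Between consecutive radii, $\mathcal K$ has measure at most $4\lambda w$.

Let $\Theta_j$ be the barrier at $r_j$, and define

$$\mu_{-1}=1,\qquad\mu_j=\|\psi\|_{\{\varrho>r_j\}},\qquad\mu_{J+1}=\|\Theta_J\psi\|,$$

$$f_j=[\Theta_j,T]\psi=(z-T)\Theta_j\psi .$$

Equation (16) and the localization of $\Theta_j$ give

$$\mu_{j+1}\le\|\Theta_j\psi\|\le\hbar^{-C}\|f_j\|,\qquad1-|z|^2=\|Q\Theta_J\psi\|^2. \tag{19}$$

The last identity holds because $\|Qg\|^2\le2\|g\|^2_{\Omega^c}$.

To estimate $f_j$, introduce the zones $Z_0=\{\varrho\le r_0\}$ and $Z_i=\{r_{i-1}<\varrho\le r_i\}$, and write

$$\psi=\sum_{i<j}\chi_{Z_i}\psi+\chi_{\{\varrho>r_{j-1}\}}\psi .$$

The commutator $[\Theta_j,P]$ is negligible, so the last term contributes at most $\hbar^N\mu_{j-1}$.

Each zone is invariant under $F$. Hence $U_<P\chi_{Z_i}\psi$ lives on $\{\varrho\le r_i+\lambda w\}$, and zone $i$ contributes only $\Theta_jWU_<P\chi_{Z_i}\psi$. In this term only harmonics with

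$$\hbar|k|\ge d_{ij}:=d(r_i+\lambda w,\,r_j-\lambda w)$$

reach the barrier. By Eq. (12), for $1\le j\le J$,

$$\|f_j\|\le\hbar^N\mu_{j-1}+\hbar^{-C}\sum_{0\le i<j}\mu_{i-1}e^{-\sigma(d_{ij}/\hbar)^\alpha}. \tag{20}$$

Moreover, $\mu_0,\mu_1\le\hbar^{N-C}$ by Eq. (18).

The sum has $O(1/w)$ terms, so we may keep only the largest term of Eq. (20) after increasing $C$. Iterating Eqs. (19) and (20) then bounds $\mu_{J+1}$ by $e^{-\rm cost}$ for the cheapest *chain* of indices from $-1$ to $J+1$. A chain has two kinds of links:

- A *step* advances the index by at most two. It costs $(N-C)|\ln\hbar|$.
- A *jump* over $[r_i,r_j]$ leads from $i-1$ to $j+1$. It costs $\sigma(d_{ij}/\hbar)^\alpha-C|\ln\hbar|$.

Since $d_{ij}\ge c(r_j-r_i)\ge cw$, the logarithm is a vanishing fraction of the cost of a jump, and a jump costs more than a step. For a chain with $n$ links,

$$|\mathcal K\setminus\text{jump intervals}|\le C\varrho_0+Cwn. \tag{21}$$

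**Limit of chains.** Suppose that $\hbar^\alpha\times{\rm cost}\to\sigma E<\infty$ along a sequence of chains with $\hbar\to0$. We claim that a subsequence converges to a cover of cost at most $E$.

Order the jumps by decreasing length, and pass to a subsequence in which the $l$th interval converges for every $l$. The number of links is $O(\hbar^{-\alpha})$, so the right side of Eq. (21) tends to zero.

The sum of the $\alpha$th powers of the lengths is bounded. The jumps after the $l$th therefore have total length $O(l^{1-1/\alpha})$, and the limit intervals form a cover. Lower semicontinuity of $d$ and Fatou's lemma bound its cost by $E$.

Thus $E\ge D$, which proves Eq. (8).

### E. Dominance of the direct jump

We now assume the hypotheses of Theorem 2 and put $\epsilon=e^{-\sigma(L/\hbar)^\alpha}$. Transversality in (b) and the Lipschitz property of $\Phi$ give

$$d(r,r')\ge L-C_1y,\qquad y=r+R-r'. \tag{22}$$

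The *direct* chain is the single jump over $[r_0,r_J]$. We claim that every other chain costs at least $|\ln\epsilon|+(N-C)|\ln\hbar|$.

Suppose this fails along a sequence. By the limit argument and (a), the longest jump $[r_i,r_j]$ tends to $[0,R]$ along a subsequence. Then $y=r_i+R-r_j\to0$, and this jump costs at least

$$|\ln\epsilon|-C(y+w)\hbar^{-\alpha}-C|\ln\hbar| .$$

If $y\le\hbar^\alpha$, the middle term is bounded. The chain has a further link, which supplies $(N-C)|\ln\hbar|$.

If $y>\hbar^\alpha$, then (K2) and Eq. (21) leave two possibilities. Either there are at least $cy/w$ further links, or the other jumps have total length at least $cy$. The extra cost is then at least $cy/w$ or $c(y/\hbar)^\alpha$. Both are much larger than $y\hbar^{-\alpha}+|\ln\hbar|$.

Each case gives a contradiction, which proves the claim.

Consequently, up to $O(\hbar^{N-C}\epsilon)$, only the zone $Z_0$ contributes to $f_J$. On states living on $\{\varrho\le r_0+\lambda w\}$, the operator $\Theta_JW$ has norm at most $\hbar^{-C}\epsilon$, by Eq. (22). We may therefore replace $U_<P\chi_{Z_0}\psi$ by $z_0\psi_m$, where $\psi_m$ now denotes the finite Hermite sum.

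Equation (12) then gives $f_J=-iz_0f+O(\hbar^{N-C}\epsilon)$, with

$$f=\frac1\hbar\Theta_JV_{\mathcal N}\psi_m,\qquad\mathcal N=\{k:L-Cw\le\hbar|k|\le2L\}. \tag{23}$$

Here $V_B=\sum_{k\in B}v_ke^{ikq}$. Using Eqs. (16), (18), and (19), now with $A_0=c$, we obtain

$$\sqrt{\gamma_m}=\|Q(1-S)^{-1}f\|+O(\hbar^{N-C}\epsilon). \tag{24}$$

### F. From the outer circle to the leak

It remains to show that the source $f$ is absorbed without resonant feedback. Put

$$\eta=\tfrac16(\tfrac12-3\alpha),\qquad\ell=\hbar^{1/2-2\eta},\qquad t_0=\lceil\hbar^{-\alpha-\eta}\rceil,\qquad\Delta_0=t_0^2\ell .$$

Then $\sqrt\hbar\ll\ell\ll w$ and $\Delta_0\asymp\hbar^{\alpha+2\eta}$.

Appendix C shows that, almost surely,

$$\|V_B\phi\|^2=(\|\phi\|^2+o(1))\sum_{k\in B}|v_k|^2. \tag{25}$$

This holds uniformly for intervals $B$ of at least $\ell/2\hbar$ integers with $|k|\asymp1/\hbar$, and for bounded combinations $\phi$ of a fixed finite set of the $e_n$.

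**Classical escape.** Near $\Gamma$ there are Birkhoff coordinates, with $I>0$ outside, in which

$$F(I,\theta)=(I,\theta+\omega(I))+O(I^\infty),\qquad\omega'(0)\ne0 .$$

The harmonic $k$ lands at $(0,\pm(L+u))$, where $u=\hbar|k|-L$. These points form two smooth curves $\theta=\theta_\pm(I)$, on which $dI/du>0$.

Fix a large $M$ and consider the window $\hbar^\alpha/M\le u\le M\hbar^\alpha$. An orbit starting there, with errors $O(\ell)$ per step, stays within $C\Delta_0$ of the rigid rotation for $t_0$ steps.

We call $u$ *escaping* if the rigid rotations of both landing points have two properties:

1. By time $t_0$ they come within an angle $c\sqrt I$ of the point where the disk in (c) touches $\Gamma$. They are then inside the leak, at distance $cI\gg\Delta_0$ from $\Omega$.
2. For $1\le t\le t_0$ they stay farther than $2C\Delta_0$ from both curves $\theta_\pm$.

The other values of $u$ have measure $o(\hbar^\alpha)$, as we now check.

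For property 1, Dirichlet's theorem gives a reduced fraction $l/n$ with $n\le t_0$ and $|\omega/2\pi-l/n|\le1/(nt_0)$. The first $n$ iterates are then $4\pi/n$-dense. Failure thus requires $n\le C_M\hbar^{-\alpha/2}$. For each such $n$ only $O(1)$ values of $l$ occur in the window. By the twist condition, the excluded measure is $O(|\ln\hbar|/t_0)$.

For property 2, we must keep $t\omega(I)+\theta_\pm(I)-\theta_{\pm'}(I)$ away from $2\pi\mathbb Z$. For bounded $t$ this holds near $I=0$, by irrationality and (b). For larger $t$ the derivative in $I$ has size $\asymp t$. The excluded measure is at most

$$C_M\sum_{t\le t_0}(1+t\hbar^\alpha)\frac{\Delta_0}t=O(\hbar^{\alpha+\eta}).$$

**Splitting the source.** Divide the window into blocks of length between $\ell$ and $2\ell$. Let $\mathcal N_1$ consist of the harmonics in blocks that contain an escaping $u$, and put $\mathcal N_2=\mathcal N\setminus\mathcal N_1$. Write $f=f^{(1)}+f^{(2)}$ accordingly.

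Near threshold, $|v_k|^2$ decays exponentially in $u$ on the scale $\hbar^\alpha$. Hence $\mathcal N_2$ carries a fraction at most $C/M+o(1)$ of the sum in Eq. (2).

States $V_B\psi_m$ from non-adjacent intervals are separated in momentum, so they are orthogonal up to a relative $O(\hbar^\infty)$. On $V_{\mathcal N_1}\psi_m$ the barrier acts as the identity. Equations (13) and (25) therefore give, for small $\hbar$,

$$\|f^{(1)}\|=\sqrt{\gamma_*}\,\big(1+O(M^{-1/2})\big),\qquad\|f^{(2)}\|^2+\|\partial_sf^{(2)}\|^2\le\frac{C\gamma_*}M. \tag{26}$$

**The escaping part.** Apply Eq. (11) with $\delta=\ell$, and note that $\|W\|=O(\hbar^\infty)$. Up to relative errors $O(\hbar^\infty)$, property 1 gives $S^{t_0+1}f^{(1)}=0$. Property 2 gives $\langle f^{(1)},S^tf^{(1)}\rangle=0$ for $1\le t\le t_0$.

Since $1-S^*S=Q^2$, we have the identity

$$\|Q(1-S)^{-1}g\|^2={\rm Re}\,\langle g,(1+S)(1-S)^{-1}g\rangle. \tag{27}$$

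Expand its right side to order $S^{t_0}$ and bound the remainder by Eq. (16). This yields

$$\|Q(1-S)^{-1}f^{(1)}\|=(1+o(1))\|f^{(1)}\| .$$

**The remaining part.** Write $f^{(2)}(s)=f^{(2)}(0)+\int_0^s\partial_sf^{(2)}$. Equations (17) and (26), with Minkowski's inequality, give

$$\int_{-1}^1\|Q(1-S)^{-1}f^{(2)}\|^2\,ds\le C\gamma_*/M .$$

Insert both parts into Eq. (24) and use Chebyshev's inequality. Letting $\hbar\to0$ and then $M\to\infty$ proves $\gamma_m/\gamma_*\to1$ in measure. Comparing the sum in Eq. (2) with an integral gives Eq. (10), which completes the proof of Theorem 2.

### G. Lower bound for a distant leak

To prove Eq. (9), let $T^\circ$ be $T$ with $v_{\pm k}$ deleted, and consider

$$e^{-i(\zeta e^{ikq}+\zeta'e^{-ikq})/\hbar}\,T^\circ .$$

The Schur complement argument of Sec. III C applies for complex $|\zeta|,|\zeta'|\le\hbar^N$. The eigenstate, normalized by $\langle\psi_m,\psi\rangle=1$, is analytic and bounded there. For $\zeta=\bar\zeta'=v_ke^{i\vartheta}$, Cauchy's estimate gives

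$$\psi=\psi^\circ+\zeta\phi+\bar\zeta\phi'+O(\hbar^{-2N}|v_k|^2).$$

Here $\phi\perp\psi_m$ solves

$$(z^\circ-T^\circ)\phi=-\frac i\hbar z^\circ e^{ikq}\psi^\circ-(\partial_\zeta z)\psi^\circ .$$

The packet $g=e^{ikq}\psi_m$ sits at $(0,p_0)$. It visits distinct points until it first enters the interior of the leak, at a time $t_*$, and is then absorbed.

Pairing the equation with $\psi_m$ shows that $\partial_\zeta z=O(\hbar^{N-C})(1+\|\phi\|)$. The lower bound on $z_0-T$ then gives

$$\phi=-\frac i\hbar\sum_{t=0}^{t_*}(T^\circ/z^\circ)^tg+O(\hbar^{N-C}).$$

The terms are localized at different points, and their absorbed probabilities sum to one. Thus $\hbar\|Q\phi\|\to1$.

Up to the quadratic remainder, the component of $Q\psi$ along $Q\phi$ is a trigonometric polynomial of degree one in $\vartheta$. Its modulus is

$$|v_k|\,\|Q\phi\|\,|e^{i\vartheta}-\zeta_1|\,|e^{i\vartheta}-\zeta_2|$$

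for some $\zeta_1,\zeta_2$. This is at least $c\hbar|v_k|$ outside a set of measure $O(\hbar)$. Equation (18) now gives Eq. (9), which completes the proof of Theorem 1.

## IV. Application to quantum maps

### A. Criterion for direct tunneling

Combine the classical constants of Sec. II B and Eq. (22) into $\nu=c_1c_2/C_1\le1$. Then condition (a) holds if

$$2(\nu^2/2)^\alpha>1. \tag{28}$$

To see this, put $y_0=\nu L/C_1\le R$ and take a cover that does not contain $[0,R]$.

Suppose first that one of its intervals has $y<y_0$. The others have total length at least $c_2y$. Since $\alpha<1/2$, the cost is at least

$$(L-C_1y)^\alpha+(c_1c_2y)^\alpha\ge L^\alpha\Big[1-\frac{C_1y}L+\sqrt{\frac{c_1c_2y}L}\Big]>L^\alpha .$$

Otherwise, no interval meets both $[0,y_0/2)$ and $(R-y_0/2,R]$. The cost is then at least $2(c_1c_2y_0/2)^\alpha=2(\nu^2/2)^\alpha L^\alpha$, which exceeds $L^\alpha$ by Eq. (28).

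A harmonic island has $\nu=1$. The value $\nu\ge0.18$ already suffices for every $\alpha<1/6$, and any $\nu>0$ suffices for small enough $\alpha$. Closeness to integrability is not required.

### B. Perturbed standard map

Take a standard map whose central fixed point has Diophantine frequency and nonzero twist. Choose a surrounding KAM circle with nonzero twist that crosses $q=0$ transversally. Now consider

$$V(q)=-\kappa\cos q+2b\sum_{k\ge2}\xi_ke^{-\sigma k^\alpha}\cos kq,\qquad\xi_k=\pm1,$$

with $\kappa$ adjusted to keep the central frequency fixed.

By KAM persistence [16], conditions (K1) and (K2) hold for small $b$, with $\nu$ bounded below. We first choose $\alpha<1/6$ to satisfy Eq. (28), and then choose $b$ small.

Parity acts on $\Gamma$ as a rotation by $\pi$, so the points $(0,\pm L)$ lie on different orbits. With a tangent leak, Eq. (10) therefore holds for almost every choice of signs.

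These maps can be arbitrarily close to each other in $C^\infty$ while having different $\sigma$. The size, shape, and winding numbers of an island, known to finite precision, thus do not determine its asymptotic tunneling rates.

### C. Relation to the fictitious integrable system

Evaluate Eq. (1) with $\psi^m_{\rm reg}=e_m$, and with $\chi_{\{\varrho\ge R\}}$ in place of $P_{\rm ch}$.

The state $U_<e_m$ lives within $Cw$ of the origin and is a finite Hermite sum up to $O(\hbar^N)$. The cutoff acts as the identity on the window of Sec. III F. Equations (12) and (25) then give

$$\|\chi_{\{\varrho\ge R\}}Ue_m\|^2\simeq\gamma_* .$$

Under the hypotheses of Theorem 2, Eq. (1) is therefore asymptotically exact, even with the harmonic approximation for the state. The cutoff, however, must follow the true circle $\Gamma$. By Eq. (10), a shift of $L$ of order $\hbar^\alpha$ already changes the rate by a finite factor.

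## V. Summary and outlook

We have derived tunneling rates for non-integrable islands directly from their KAM circles. For kicks with stretched exponential spectra, the rates are bounded in terms of the classical covering problem (7). When the direct cover is the unique optimum and the leak touches the outer circle, Eq. (10) gives the rate with vanishing relative error.

Several questions remain open. We have not proved that the bound (8) is attained when a cover with several jumps is cheaper. For a leak deep in the chaotic sea we have the bounds of Theorem 1, but no prefactor. The results concern fixed $m$ and most detunings, not a prescribed one. Finally, our estimates need $\alpha<1/3$, and the prefactor needs $\alpha<1/6$. Sharp rates for analytic kicks lie outside this method.

## Appendix A: Construction of the barrier

Rescale $x=rx'$. This replaces $\hbar$ by $\hbar'=\hbar/r^2$ and $w$ by $w'=w/r$. The rescaled maps and circles are uniformly smooth. For $r\ge\varrho_0$, the numbers $\hbar'$, $w'$, and $\hbar'/w'^2$ are bounded by positive powers of $\hbar$.

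We follow the usual normal form construction at a Diophantine torus [16]. By Egorov's theorem [18], conjugation with $U_s$ acts on Weyl symbols by a real, local expansion $\mathcal EG=G\circ F+O(\hbar')$. Choose symplectic coordinates near the circle with

$$F(I,\theta)=(I+O(I^2),\;\theta+\omega_r+O(I)).$$

We seek $G=\sum_j\hbar'^jG_j$ such that every coefficient $E_j$ of $\mathcal EG-G$ vanishes to infinite order at $I=0$. We take $G_0=I+O(I^2)$ near the circle, negative inside, positive outside, and constant far away.

Suppose that $E_0,\dots,E_{j-1}$ are flat and that $E_j=a(\theta)I^l+O(I^{l+1})$. Adding $\hbar'^jh(\theta)I^l$ to $G$ changes $a$ by $h(\theta+\omega_r)-h(\theta)$. By the Diophantine condition this removes $a$, provided its mean $\bar a$ vanishes.

To see that it does, let $g$ be a smooth step from $0$ to $1$, and let $\varepsilon$ be small and fixed. The trace of $g(\hat G/\varepsilon)-1$ is invariant under conjugation. At order $\hbar'^j$ this gives

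$$\varepsilon^l\,\bar a\int g'(t)\,t^l\,dt+O(\varepsilon^{l+1})=0 .$$

Choosing $g$ with a nonzero integral and letting $\varepsilon\to0$ yields $\bar a=0$.

Now truncate at a high finite order in $j$ and $l$. Only finitely many cohomological equations are then used. The bounds are uniform in $r$ by (K1), and $G$ is polynomial in $s$ with $\partial_sG=O(\hbar')$.

Put $\tilde\Theta=g(\hat G/w')$, with the step confined to $|\varrho-r|<w/2$. Both $\tilde\Theta$ and $U_s^*\tilde\Theta U_s$ have local symbol expansions in powers of $\hbar'/w'^2$ [18]. Outside a layer of width $Cw'$ these expansions coincide. Inside it, the derivatives of $G$ and $\mathcal EG$ agree to a high power of $w'$. For a sufficiently high truncation order, Eq. (13) therefore holds for $\tilde\Theta$.

Finally, set

$$\Theta=\chi_{\{\varrho>r+w\}}+\chi_{\{|\varrho-r|\le w\}}\,\tilde\Theta\,\chi_{\{|\varrho-r|\le2w\}} .$$

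Pseudolocality gives $\Theta=\tilde\Theta+O(\hbar^\infty)$. The Gaussian tails of the $\chi_X$ give the localization stated in Sec. III B.

## Appendix B: Averaging over the detuning

The phase $\varphi_m$ is a real polynomial in $s$ with $|\varphi_m'|\le C\hbar$ for $|s|\le2$. Hence $S$ is analytic in the half disk $|s|<2$, ${\rm Im}\,s<0$, and

$$\|S\|\le\|P\|\,e^{-A_0|{\rm Im}\,s|/2}.$$

Also $\|P\|<1$, because $P$ is compact and no Husimi function vanishes on an open set.

For a unit vector $g$, put $\Psi(s)=\langle g,(1+S)(1-S)^{-1}g\rangle$. This function is continuous up to the boundary, has positive real part, and obeys $|\Psi(-i)|\le C/A_0$.

The harmonic measure seen from $-i$ has a density bounded below on $[-1,1]$. Apply this to the positive harmonic functions ${\rm Re}\,\Psi$ and ${\rm Re}\,\Psi^{1/2}\ge|\Psi|^{1/2}/\sqrt2$. We obtain

$$\int_{-1}^1{\rm Re}\,\Psi\,ds\le\frac C{A_0},\qquad\int_{-1}^1|\Psi|^{1/2}ds\le\frac C{\sqrt{A_0}} .$$

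The first bound and Eq. (27) give Eq. (17).

For Eq. (16), let $\mathcal R=(1-S)^{-1}$, and let $E$ project on the first $C/\hbar$ states $e_n$. For large $C$, the operator $P(1-E)$ is exponentially small. The identities $\mathcal R=1+S\mathcal R=1+\mathcal RS$ then give $\|\mathcal R\|\le4+2\|E\mathcal RE\|$.

By polarization, the second bound applies to each of the $O(\hbar^{-2})$ entries of $E\mathcal RE$. Since $A_0\ge\hbar$,

$$\int_{-1}^1\|\mathcal R\|^{1/2}ds\le C\hbar^{-5/2}.$$

Chebyshev's inequality gives Eq. (16).

## Appendix C: Random harmonics

Let $n=\lceil1/\hbar\rceil$, and tile one period in $q$ by equal intervals $\mathcal I$ of length $\asymp n^{-1/2-\eta}$. Put $\Sigma_B=\sum_B|v_k|^2$. Then

$$X:=\frac1{|\mathcal I|}\int_{\mathcal I}|V_B|^2dq-\Sigma_B=\sum_{k\ne k'}\bar v_kv_{k'}\,\rho(k'-k),$$

where $\sum_l|\rho(l)|^2=2\pi/|\mathcal I|$ by Parseval's identity.

The moduli $|v_k|$ vary on the scale $n^{1-\alpha}\gg n^{1/2+2\eta}$. Hence $\max_B|v_k|^2\le Cn^{-1/2-2\eta}\Sigma_B$, and

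$$\mathbb E|X|^2\le C|\mathcal I|^{-1}\Sigma_B\max_B|v_k|^2\le Cn^{-\eta}\Sigma_B^2 .$$

For quadratic forms in independent signs or phases, every $L^p$ norm is bounded by $C_p$ times the $L^2$ norm [19]. The event $|X|>n^{-\eta/4}\Sigma_B$ thus has probability $O(n^{-\infty})$.

There are only polynomially many pairs $(B,\mathcal I)$. By the Borel–Cantelli lemma, almost surely none of these events occurs for large $n$. Since $|\phi(q)|^2$ varies on the scale $\sqrt\hbar\gg|\mathcal I|$, upper and lower Riemann sums give Eq. (25).
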